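\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\title{Nonexistence of strongly regular graphs with\\ least eigenvalue $-3$ via theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We use modular forms to exclude eight parameter sets of strongly regular
graphs with least eigenvalue $-3$. The vertices of such a graph are vectors
of norm three in an integral lattice. We enlarge this lattice to one of
determinant one or three, where a signed theta series gives linear relations
between the numbers of short vectors. Strong regularity contradicts these
relations, and no computer calculation is needed to see this. Two of the
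excluded sets, $(288,105,52,30)$ and $(300,117,60,36)$, were the last open
cases of a conjecture of Koolen and Gebremichel. Together with earlier work,
this proves the conjecture: a primitive strongly regular graph with least
eigenvalue $-3$ has $\mu\in\{6,9\}$ or at most $276$ vertices.
\end{abstract}

\section{Introduction}
A $k$-regular graph on $v$ vertices is strongly regular with parameters
$(v,k,\lambda,\mu)$ if two distinct vertices have $\lambda$ or $\mu$ common
neighbors according as they are adjacent or not. It is primitive if it is
connected and has connected complement. We study the parameters that occur
with least eigenvalue $-3$. Latin squares and Steiner triple systems give
infinite families with $\mu=6$ and $\mu=9$.

Koolen and Gebremichel~\cite[Conjecture~1.2]{KG} conjectured that a primitive
example with $\mu\notin\{6,9\}$ has $v\le276$. They listed the twelve
parameter sets that remained to be excluded~\cite[Table~1]{KG}. Liao and
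Yu~\cite[Theorem~1]{LY} excluded those with $v=351,550,703,1344$ by multipoint
semidefinite bounds. Liao, Wang, Yu and Cai~\cite[Theorem~1.1]{LWYC} added
subgraph counting and excluded those with $v=375,405,441,476,540,575$. Both
papers use exact certificates found by computer. The cases $v=288$ and
$v=300$ remained. We settle them, along with six smaller cases that to our
knowledge were also open.

\begin{theorem}\label{thm:main}
None of the following parameter sets, and hence none of their complements,
belongs to a strongly regular graph:
\[
\begin{gathered}
(105,52,29,22),\quad(154,81,48,36),\quad(196,81,42,27),\quad(225,96,51,33),\\
(232,77,36,20),\quad(261,84,39,21),\quad(288,105,52,30),\quad(300,117,60,36).
\end{gathered}
\]
\end{theorem}

This gives the conjecture in a stronger form.

\begin{theorem}\label{thm:conj}
A primitive strongly regular graph with least eigenvalue $-3$ and
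$\mu\notin\{6,9\}$ has at most $276$ vertices. If it has at least $190$
vertices, its parameters are one of
\[
\begin{gathered}
(231,30,9,3),\quad(243,132,81,60),\quad(253,140,87,65),\\
(275,162,105,81),\quad(276,135,78,54).
\end{gathered}
\]
\end{theorem}

All five sets are realized by known graphs~\cite{Brouwer}, so the bound is
sharp. Theorem~\ref{thm:main} uses only standard facts about quadratic and
modular forms. Theorem~\ref{thm:conj} also uses the parameter lists
in~\cite{KG,Brouwer} and the ten exclusions in~\cite{LY,LWYC}. We have not
decided $(69,20,7,5)$, $(99,42,21,15)$, $(162,69,36,24)$ or $(189,60,27,15)$.

Lattices of graphs with least eigenvalue at least $-3$ were studied by
Koolen, Yang and Yang~\cite{KYY}. Extracting moments of short vectors from
harmonic theta series is Venkov's method~\cite[Chapter~18]{CS}. Bannai,
Munemasa and Venkov~\cite{BMV} used lattices to exclude tight spherical
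designs. The closest precedent is Akiyama's exclusion of
$(266,45,0,9)$~\cite{Ak}. He glues a root lattice to a configuration of norm
three vectors, completes the result to an even unimodular lattice of rank
$24$, and applies Venkov's identity. Our completions are of the same kind,
in ranks $32$ and $40$. In place of Venkov's identity we use a signed theta
series of the shadow, in the sense of Conway and Sloane~\cite{CS90}. After
division by a power of the eta function it has weight $10$ or $14$, where
the space of modular forms is one-dimensional. The even lattices of rank
$25$ that occur for $v=105,154$ were classified by Borcherds~\cite{Bor}; we
do not use that classification.

Section~\ref{sec:prelim} constructs the lattices, and Section~\ref{sec:theta}
derives the identities for their short vectors. Section~\ref{sec:app} proves
the exclusions. The construction has a parameter $e\in\{2,7/3,3\}$; the
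conjecture needs only $e=3$ and Section~\ref{sec:three}.

Throughout, $y^2=y\cdot y$ is the norm of $y$, and $\Q^n$ carries the
standard form. Root lattices and their duals are as
in~\cite[Chapter~4]{CS}.

\section{Preliminaries on the lattice of a graph}\label{sec:prelim}
\subsection{Vectors of norm three}
Let $\Gamma$ have one of the parameter sets in Theorem~\ref{thm:main}. Its
adjacency matrix $A$ has eigenvalues $k$, $r$ and $-3$. Let $f$ be the
multiplicity of $r$, and put $m=r+3$. Then $A+3I$ is positive semidefinite
of rank $f+1$, and
\[
(A+3I)^2=m(A+3I)+\mu J.
\]
Identify the vertices with vectors having Gram matrix $A+3I$, and let $V$ be
their span. The letter $x$ always denotes a vertex. The vertices of a clique
are linearly independent, so a clique has at most $f+1$ vertices. Put
\[
w=\frac1{k+3}\sum_x x,\qquad\text{so that}\qquad
w\cdot x=1,\qquad \omega:=w^2=\frac v{k+3}.
\]
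For $y$ in a Euclidean space containing $V$, let $\bar y$ be its projection
to $V$, and put $t=t(y)=w\cdot y$. The identity
$\sum_x(x\cdot y)x=m\bar y+\mu tw$ holds when $y$ is a vertex, and hence for
all $y$ by linearity. Therefore
\begin{equation}\label{eq:mom}
\sum_x x\cdot y=(k+3)t,\qquad
\sum_x(x\cdot y)^2=m\bar y^2+\mu t^2,\qquad
\sum_{x'\sim x}x'\cdot y=r\,x\cdot y+\mu t.
\end{equation}
We call the numbers $x\cdot y$ the \emph{values} of $y$. If they are
integers, then so are $(k+3)t$ and $\mu t$, and
\[
F(y):=\frac12\sum_x(x\cdot y)(x\cdot y-1)
\]
is a nonnegative integer. A vertex has $F=3$.

\begin{lemma}\label{lem:sign}
Suppose that the values of $y$ lie in $\{0,\pm1\}$. Let $P$ and $N$ be the
sets of vertices with value $1$ and $-1$, and put
\[
d_P=|P|-r-1-\mu t,\qquad d_N=|N|-r-1+\mu t.
\]
For each $x\in P$, the number of its neighbors in $N$ plus the number of its
nonneighbors in $P\setminus\{x\}$ is $d_P$. The same holds with $P$ and $N$
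interchanged. Moreover,
\[
d_P+d_N=|P\cup N|-2r-2,\qquad d_P-d_N=(k+3-2\mu)t.
\]
If $d_P,d_N\le1$, then $P\cup N$ is linearly independent. If $d_P,d_N\le2$,
its span has dimension at least $\frac23|P\cup N|$.
\end{lemma}
\begin{proof}
The counts follow from~\eqref{eq:mom}. The Gram matrix of $P\cup N$ is
$2I+B+\operatorname{diag}(J,J)$, where $B$ is the adjacency matrix of a signed
graph with degrees $d_P$ and $d_N$. If these are at most two, then $2I+B$ is
positive semidefinite. It is nonsingular on each path component and has
nullity at most one on each cycle.
\end{proof}

\subsection{Completing the lattice}
For $e=2,\,7/3,\,3$, let $G$ be $E_7,\,A_6,\,E_6$, respectively. Its
determinant is the prime $p=2,\,7,\,3$, and $G^*$ contains a vector $g$ of norm
$1+1/e$. We use only the pairs $(v,e)$ in Table~\ref{tab}. In each of them,
\[
b:=k+3-v/e\quad\text{satisfies}\quad 0\le b\le m.
\]
The matrix $A+3I-J/e$ has eigenvalues $b$, $m$ and $0$. It is thus the Gram
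matrix of vectors $x_0$, one for each vertex, which we take orthogonal to
$G$. The vectors $x_0+g$ have Gram matrix $A+3I+J$. Together with $G$ they
generate an even lattice. Let $S_e$ be its rational span.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lccccccccc@{}}
\toprule
$v$&105&154&196&225&225&232&261&288&300\\
\midrule
$r$&10&15&18&21&21&19&21&25&27\\
$f$&20&21&24&24&24&28&29&27&26\\
$\omega$&$21/11$&$11/6$&$7/3$&$25/11$&$25/11$&$29/10$&3&$8/3$&$5/2$\\
$e$&2&2&$7/3$&$7/3$&3&3&3&3&3\\
$b$&$5/2$&7&0&$18/7$&24&$8/3$&0&12&20\\
$\dim S_e$&28&29&30&31&31&35&35&34&33\\
\bottomrule
\end{tabular}
\caption{Data for the eight parameter sets. Two values of $e$ are used for $v=225$.}
\label{tab}
\end{table}

We need two facts about positive definite rational quadratic spaces. First,
a space of dimension at most $D-3$ embeds in $\Q^D$
\cite[63:21 and 66:3]{OM}. Second, each even lattice in a space lies in a
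maximal even lattice, and the maximal even lattices of the space form one
genus~\cite[82:18 and 91:2]{OM}. If $8\mid D$, then $\Q^D$ contains
$E_8^{D/8}$, so its maximal even lattices are unimodular.

Suppose that $S_e\perp W\cong\Q^D$ with $D\in\{32,40\}$. Choose an even
unimodular lattice $U$ in this space containing $G$ and all $x_0+g$. Put
$C=U\cap W$ and $K=U\cap G^\perp$. We may prescribe $C$ to be any maximal even
lattice of $W$, by requiring $U$ to contain it. Since $p$ is prime, $G$ is
primitive in $U$, and so $\det K=p$.

Take a new vector $\chi$ of norm $e$, orthogonal to $K$. The vectors
$x_0+\chi/e$ have Gram matrix $A+3I$, and we identify them with the vertices.
Their differences lie in $K$, and their inner products with $K$ are integers.
Thus
\[
\Lambda=K+\Z x
\]
is an integral lattice containing all the vertices. We call it a
\emph{$D$-completion}. Its rank is $n=D+1-\operatorname{rank}G$ and its
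determinant is $p/e$. We have $\chi\in\Lambda^*$, and
$y^2\equiv\chi\cdot y\pmod2$ for $y\in\Lambda$. If $e=2$ or $3$, then
$\Lambda$ is unimodular. If $e=7/3$, then $\Lambda^*/\Lambda$ has order three
and is generated by $\chi$.

\subsection{Short vectors in a completion}
For $y\in\Lambda$, let $c=c(y)\in C^*$ be its projection to $W$, and put
\[
h=h(y)=\chi\cdot y,\qquad Q(y)=y^2-h=(\chi/2-y)^2-e/4.
\]
Then $Q(y)$ is a nonnegative even integer. The vector $\chi-w$ is orthogonal
to $V$ and has norm $e-\omega$. Hence~\eqref{eq:mom} gives
\begin{equation}\label{eq:sq}
\sum_x(x\cdot y)^2=m\Bigl(y^2-c^2-\frac{(h-t)^2}{e-\omega}\Bigr)+\mu t^2.
\end{equation}
If $e=\omega$, then $h=t$ and the fraction is omitted. Since the Gram matrix
of the $x_0$ has largest eigenvalue $m$, we also have
\begin{equation}\label{eq:ineq}
\sum_x(x\cdot y-h/e)^2\le m\,(y^2-h^2/e).
\end{equation}
Define
\[
X_h=\{y\in\Lambda: Q(y)=2,\ \chi\cdot y=h\}.
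\]
The vertices belong to $X_1$. The members of $X_0$ are the norm two vectors
of $K$, and we call them \emph{roots}. A root is \emph{trivial} if all its
values vanish, that is, if it lies in $C$. Write
$R=|X_0|=R_C+R'$, where $R_C$ counts the trivial roots.

\begin{lemma}\label{lem:short}
Let $y\in\Lambda$. If $Q(y)=0$, then $y\in\{0,\chi\}$. The set $X_h$ is empty
unless $0\le h\le e$. If $Q(y)=2$ and neither $y$ nor $\chi-y$ is a vertex,
then the values of $y$ lie in $\{-1,0,1,2\}$, so $F(y)$ counts the values
$-1$ and $2$. A root has values in $\{0,\pm1\}$, at most $2m$ of them nonzero.
\end{lemma}
\begin{proof}
Cauchy--Schwarz gives $h^2\le e(Q+h)$. If $y\in X_{-1}$, then $-y$ has
$(Q,h)=(0,1)$. For $e=2,3$, the map $y\mapsto\chi-y$ preserves $Q$, so the
first two claims reduce to excluding $(Q,h)=(0,1)$. For such a vector,
\eqref{eq:ineq} gives $v\le e(e-1)m$, which is false.

For $e=7/3$ we must exclude $(Q,h)=(0,1),(0,2),(2,3)$. By~\eqref{eq:sq},
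\begin{equation}\label{eq:F7}
2F(y)=\begin{cases}
21Q+27h^2-63h-21c^2,&v=196,\\
24Q+33h^2-75h+(3-2h)u-u^2/3-24c^2,&v=225,
\end{cases}
\end{equation}
where $u=33(h-t)\in\Z$. This is negative in the first two cases. In the
third, $\sum_x(x\cdot y-1)(x\cdot y-2)=2F-2(k+3)t+2v$ is at most $-16$ or
$-24+3u-u^2/3$, respectively. Both are negative, which is impossible.

The claim about values now follows from $Q(y-x)=6-2x\cdot y$ and
$Q(y+x)=4+2x\cdot y$. For a root, apply it to $\pm y$ and use~\eqref{eq:ineq}.
\end{proof}

\section{Theta series and the counting identities}\label{sec:theta}
Write $s=\chi/2-y$ and $q=\exp(2\pi i\tau)$. For a homogeneous harmonic
polynomial $H$ of degree $d$, put
\[
\theta_H(\tau)=\sum_{y\in\Lambda}(-1)^{h}H(s)\,q^{s^2/2}
=q^{e/8}\sum_{y\in\Lambda}(-1)^hH(s)\,q^{Q(y)/2}.
\]
Let $\eta=q^{1/24}\prod_{j\ge1}(1-q^j)$, and put $l=(n-3e)/2$.

\begin{lemma}\label{lem:modular}
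Let $d$ be odd if $e=3$, and even otherwise. Then $\theta_H/\eta^{3e}$ is a
holomorphic modular form of weight $l+d$ for $\mathrm{SL}_2(\Z)$.
\end{lemma}
\begin{proof}
The quotient is a power series in $q$, so only $\tau\mapsto-1/\tau$ needs
checking. The Fourier transform of $\phi(s)=H(s)\exp(\pi i\tau s^2)$ is
$\hat\phi(s)=(\tau/i)^{-n/2}\tau^{-d}H(s)\exp(-\pi is^2/\tau)$. Since
$(-1)^h=\exp(\pi i(\chi\cdot s-e/2))$, Poisson summation gives
\[
\theta_H(\tau)=\frac{\exp(-\pi ie/2)}{\sqrt{\det\Lambda}}
\sum_{y\in\Lambda^*}\exp(\pi i\chi\cdot y)\,\hat\phi(y-\chi/2).
\]
For $e=2,3$ this equals $\kappa(\tau/i)^{-n/2}\tau^{-d}\theta_H(-1/\tau)$ with
$\kappa=i^e$. For $e=7/3$, use the involution $y\mapsto\chi-y$ of $\Lambda^*$.
It negates the terms in $\Lambda+2\chi$, so their sum is zero. It also shows
that the sum over $\Lambda+\chi$ is $\exp(\pi ie)$ times the sum over
$\Lambda$. We obtain the same formula with
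$\kappa=2\cos(7\pi/6)/\sqrt3=-1$. Finally, $l\equiv1\pmod4$ for $e=3$ and
$l\equiv2\pmod 4$ otherwise, so $\kappa i^l=1$. The lemma follows from
$\eta(-1/\tau)=(\tau/i)^{1/2}\eta(\tau)$.
\end{proof}

For $z\perp\chi$, write $M_{h,j}(z)=\sum_{y\in X_h}(y\cdot z)^j$.

\begin{proposition}\label{prop:id}
The following identities hold in a $D$-completion.
\begin{enumerate}
\item[(a)] If $(e,D)=(3,40)$, then $|X_1|=3(33+R)$ and
$\sum_{y\in X_1}t(y)=\omega(33+R)$.
\item[(b)] If $(e,D)=(2,32)$, then $|X_1|=540+2R$, and
\[
M_{1,2}=(54+R)z^2-10M_{0,2},\qquad
M_{1,4}=(15+R/2)(z^2)^2-6z^2M_{0,2}+2M_{0,4}.
\]
\item[(c)] If $(e,D)=(7/3,40)$, then $|X_1|=31+R+|X_2|$.
\item[(d)] If $(e,D)=(7/3,32)$, then $|X_1|=346+2R$, $|X_2|=75+R$, and
\[
M_{1,1}=M_{2,1},\qquad 7M_{0,2}+M_{1,2}+3M_{2,2}=(54+R)z^2.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
The modular forms of weights $10$ and $14$ are multiples of $1-264q+\cdots$
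and $1-24q+\cdots$, respectively~\cite[Chapter~VII]{Serre}. By
Lemma~\ref{lem:modular},
\begin{equation}\label{eq:rel}
\sum_{Q(y)=2}(-1)^hH(s)=-\nu H(\chi/2)\cdot
\begin{cases}264+3e,&l+d=10,\\24+3e,&l+d=14.\end{cases}
\end{equation}
Here $\nu$ counts the vectors with $Q=0$. Thus $\nu=1$ for $e=7/3$, and
$\nu=2$ otherwise.

In (a), $l=13$ and we take $H$ linear. The vectors $y$ and $\chi-y$
contribute equally, and the roots sum to zero. Hence
$\sum_{y\in X_1}(\chi/2-y)=(33+R)\chi/2$. Take inner products with $\chi$ and
$w$. In (c), $l=14$ and we take $H=1$.

In (b) and (d), $l=10$ and $n=20+3e$. Taking $H=1$ gives $|X_1|=540+2R$ and
$|X_1|=271+R+|X_2|$, respectively. For any vector $Z$, take next
\[
H(s)=(s\cdot Z)^4-\frac{6s^2Z^2(s\cdot Z)^2}{n+4}
+\frac{3(s^2)^2(Z^2)^2}{(n+2)(n+4)}.
\]
When $Q=2$ we have $s^2=(n+4)/12$. Put $\beta=\chi\cdot Z/2$. The two
cases of~\eqref{eq:rel} together give
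\begin{equation}\label{eq:quartic}
\sum_{Q(y)=2}(-1)^h\Bigl((s\cdot Z)^4-\tfrac12Z^2(s\cdot Z)^2\Bigr)
=\nu\Bigl(6(Z^2)^2+\tfrac{3e}2Z^2\beta^2-(24+3e)\beta^4\Bigr).
\end{equation}
Substitute $Z=a\chi+z$, so that $s\cdot Z=a(e/2-h)-y\cdot z$. For $e=2$, the
coefficients of $a^2$ and $a^0$ are
\[
10M_{0,2}-Rz^2+M_{1,2}=54z^2,\qquad
2M_{0,4}-z^2M_{0,2}-M_{1,4}+\tfrac12z^2M_{1,2}=12(z^2)^2.
\]
This proves (b). For $e=7/3$, the coefficient of $a^4$ gives
$343R+41|X_1|-425|X_2|=-17689$, which determines $|X_1|$ and $|X_2|$. The
coefficient of $a^3$ gives $M_{1,1}=M_{2,1}$. That of $a^2$ gives
\[
7M_{0,2}+M_{1,2}+3M_{2,2}=\tfrac1{72}\bigl(2359+49R-|X_1|+25|X_2|\bigr)z^2,
\]
which completes (d).
\end{proof}

\section{Applications to strongly regular graphs}\label{sec:app}
\subsection{The cases $v=232,261,288,300$}\label{sec:three}
Take $(e,D)=(3,40)$. Such a completion exists by Table~\ref{tab}. The next
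bound also covers $v=225$, for later use.

\begin{proposition}\label{prop:k}
For $v=225,232,261,288,300$, every such completion has $R_C\ge k-30$.
Moreover, $t(y)\ge0$ for all $y\in X_1$.
\end{proposition}
\begin{proof}
All five parameter sets satisfy
\[
r\ge19,\qquad v>6m+36,\qquad 3m\le k+3\le6\mu,\qquad k+3-2\mu\ge33.
\]
Suppose that $y\in X_1$ has $t<0$. Its values are at least $-1$, and some
vertex has value $-1$. By~\eqref{eq:mom}, at least $r-\mu t$ neighbors of that
vertex also have value $-1$. Using~\eqref{eq:ineq}, we get
\[
2(r+1-\mu t)\le2F(y)\le\frac{8m}3-\frac v9-\frac{(k+3)t}3.
\]
Since $k+3\le6\mu$, this forces $v\le6m+36$, a contradiction.

Now let each $y\in X_1$ with a value $2$ divide the amount $t(y)$ equally
among the roots $x-y$ with $x\cdot y=2$. No such $y$ is a vertex. We claim
that each pair $\pm\alpha$ of nontrivial roots receives at least $6$. Choose
the sign so that $t=t(\alpha)\ge0$, and let $P,N$ be as in
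Lemma~\ref{lem:sign}. The pair receives shares from $x-\alpha$ for $x\in P$
and from $x+\alpha$ for $x\in N$. For $x\in P$, the vector $x-\alpha$ has value
$2$ exactly at $x$ and at the neighbors of $x$ in $N$; similarly for $x\in N$.

If $N$ is empty, the pair receives $|P|(1-t)$. Here $|P|\ge r+1\ge20$ and
$t\le2m/(k+3)\le2/3$, so this exceeds $6$. If $N$ is nonempty, then
$d_P,d_N\ge0$ and $d_P+d_N\le4$. Thus $t\le4/33$, and each amount is divided
into at most five shares. There are $|P\cup N|\ge2r+2\ge40$ shares, each at
least $(1-t)/5>7/40$. The claim follows.

Each vertex has $t=1$, and $2\omega\le6$. Proposition~\ref{prop:id}(a) gives
$\omega(33+R)\ge v+\omega R'$. Since $v/\omega=k+3$, this is the required
bound.
\end{proof}

For $v=232,261,288$, the lattice $C$ has rank $5,5,6$. It therefore has at
most $40,40,72$ roots, whereas $k-30=47,54,75$. These three cases are
excluded.

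For $v=300$, the lattice $C$ has rank $7$ and at least $87$ roots. Its root
system must be $E_7$, so every nonzero $c(y)$ has norm at least $3/2$. For
$y\in X_1$, equation~\eqref{eq:sq} gives
\[
F(y)=15-12t^2-15c^2.
\]
Hence $c=0$. Since $36t$ and $120t$ are integers, so is $12t$. As $F(y)$ is a
nonnegative integer and $t\ge0$, it follows that $t\in\{0,\frac12,1\}$.

A root satisfies $120|t|\le60-24t^2$, by~\eqref{eq:mom} and~\eqref{eq:sq}, so
it has $|t|<\frac12$. Thus a vector $y\in X_1$ with $t\le\frac12$ has no value
$2$, and has value $-1$ at exactly $F(y)$ vertices $x$. For each of them,
\[
y'=\chi-x-y\in X_1,\qquad x\cdot y'=-1,\qquad t(y')=\tfrac32-t(y).
\]
This rules out $t(y)=0$. Let $n_{1/2}$ and $n_1$ count the members of $X_1$
with $t=\frac12$ and $t=1$. Each $y$ with $t=\frac12$ gives twelve vectors
$y'$. These are not vertices, and each arises at most $F(y')=3$ times. Hence
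$n_1\ge300+4n_{1/2}$. But Proposition~\ref{prop:id}(a) says that $t$ has mean
$5/6$ on $X_1$, so $n_1=2n_{1/2}$. This excludes $v=300$.

\subsection{The cases $v=105,154$}\label{sec:two}
Take $(e,D)=(2,32)$. The space $W$ has dimension $4$ or $3$, respectively.
For a vertex $x$, let $\rho$ count the roots $\alpha$ with $x\cdot\alpha=1$.
The members of $X_1$ with $x\cdot y\notin\{0,1\}$ are $x$, $\chi-x$ and the
$2\rho$ vectors $x-\alpha$, $\chi-x+\alpha$. Thus
$M_{1,2}(x_0)=|X_1|/4+12+4\rho$, while $M_{0,2}(x_0)=2\rho$ and $x_0^2=5/2$.
Proposition~\ref{prop:id}(b) gives
\[
R=6+12\rho.
\]
In particular, $\rho$ does not depend on $x$.

\begin{lemma}
All roots are trivial, and $R=6$.
\end{lemma}
\begin{proof}
Let $\alpha$ be a nontrivial root with $t\ge0$, and apply
Lemma~\ref{lem:sign}.

For $v=154$, put $j=12t\in\Z$. Then $|P|-|N|=7j$, and
$|P\cup N|\le36-j^2/2$ by~\eqref{eq:sq}. If $N$ is empty, then
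$d_P=4j-16\ge0$ forces $j=4$. So $P$ is a clique of size $28>f+1$, which is
impossible. Otherwise $d_P-d_N=j$ and $d_P+d_N\le4-j^2/2$, so
$0\le d_N\le d_P\le2$. Since $|P\cup N|=32+d_P+d_N$, the span of $P\cup N$ has
dimension at least $32$ if $d_P\le1$, and at least $68/3$ if $d_P=2$. Both
exceed $f+1=22$.

For $v=105$, put $j=11t\in\Z$. Then $|P|-|N|=5j$ and $|P\cup N|\le26-j^2$.
If $N$ were empty, $d_P=3j-11\ge0$ would contradict this bound. So
$0\le d_N\le d_P\le(4+j-j^2)/2$. As $|P\cup N|\ge22>f+1$, we must have
$d_P=2$. Thus $j\in\{0,1\}$ and $|P\cup N|=26-j$. Counting the nonzero values
of all roots gives
\[
25R'\le210\rho\le26R'.
\]
Since $R_C\le24$, we have $R'\ge12\rho-18$, and so $1\le\rho\le5$. The integer
$R'/2$ satisfies $4\rho<R'/2\le4\rho+\rho/5$. This forces $\rho=5$ and
$25R'=210\rho$, so no nontrivial root has $t=0$. Hence $|P|=15$, $|N|=10$ and
$d_N=1$. At most ten edges join $P$ to $N$, so $P$ contains nonadjacent
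vertices $x,x'$. Then $x+x'-\alpha-\chi$ is a root with value $1$ at $x$ and
with $t=2-\frac1{11}-\frac{21}{11}=0$, a contradiction.
\end{proof}

Let $Y$ consist of the $y\in X_1$ for which neither $y$ nor $\chi-y$ is a
vertex. The other members of $X_1$ have $c=0$. For $y\in Y$, a value $2$ of
$y$ or of $\chi-y$ would give a nontrivial root. Hence $F(y)=0$, and
\eqref{eq:sq} gives
\begin{align*}
36c^2&=13-(12t-11)^2\in\{4,9,12,13\}&&(v=154),\\
13c^2&=(11t-8)(13-11t)\in\{0,4,6\}&&(v=105).
\end{align*}
In both cases $c^2<1/2$, so $X_1$ is orthogonal to every root $\alpha$.
Proposition~\ref{prop:id}(b) then gives $M_{0,2}(\alpha)=12$, and the six
roots form $A_2$. Let $W_0$ be their orthogonal complement in $W$. It is a
rational space containing $c(y)$ for all $y\in Y$, and
\begin{equation}\label{eq:design}
\sum_{y\in Y}(c\cdot z)^2=60z^2,\qquad
\sum_{y\in Y}(c\cdot z)^4=18(z^2)^2\qquad(z\in W_0).
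\end{equation}

For $v=154$, the space $W_0$ is a line, so
$\sum(c^2)^2/\sum c^2=3/10$. This lies strictly between $9/36$ and $12/36$.
Therefore $36c^2$ takes a value in $\{4,9\}$ and a value in $\{12,13\}$. But
the ratio of two nonzero norms on a rational line is a rational square. This
excludes $v=154$.

For $v=105$, the space $W_0$ is a plane. Applying its Laplacian to the second
identity in~\eqref{eq:design} gives $\sum c^2(c\cdot z)^2=24z^2$. Thus the
vectors with $13c^2=4$ and $13c^2=6$ contribute $24z^2$ and $36z^2$ to the
first identity. In particular, each of these two families spans $W_0$.
Polarizing~\eqref{eq:sq}, for $y,y'\in Y$ with $j=11t(y)$ and $j'=11t(y')$,
we find
\[
\sum_x(x\cdot y)(x\cdot y')=13\bigl(y\cdot y'-c(y)\cdot c(y')\bigr)-143+13(j+j')-jj'.
\]
So all inner products of the $c(y)$ become integers when the form is
multiplied by $13$. After this scaling, a basis from the first family has Gram
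determinant in $\{16,15,12,7\}$. A basis from the second has Gram determinant
in $\{36,35,32,27,20,11\}$. The two determinants agree modulo squares, so the
first is $16$ or $12$. A vector of norm $6$ then expresses $3/2$ as
$\xi^2+\xi'^2$ or $\xi^2+\xi\xi'+\xi'^2$ with $\xi,\xi'\in\Q$. Nonzero values
of the first form have even $3$-adic valuation, and those of the second have
even $2$-adic valuation. This excludes $v=105$.

\subsection{The cases $v=196,225$}\label{sec:seven}
In a completion with $e=7/3$, form a graph $\mathcal H$ on the members of
$X_0\c X_1\cup X_2$ other than the vertices of $\Gamma$. Join $y$ to $y+x$
whenever $x\cdot y=-1$. By Lemma~\ref{lem:short}, the degree of $y$ is $F(y)$.
Every edge joins $X_1$ to $X_0\cup X_2$, and $c$ is constant along edges.

\paragraph{The case $v=196$.}
By~\eqref{eq:F7}, the degrees on $X_0,X_1,X_2$ are
$21-\varepsilon$, $3-\varepsilon$, $12-\varepsilon$, where
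$\varepsilon=21c^2/2\ge0$. So the degree of a member of $X_0\cup X_2$ is at
least four times the degree of any of its neighbors. An isolated root is
trivial. If $y\in X_2$ were isolated, then $\chi-y$ would have values in
$\{0,1\}$, with $|P|=28$ and $d_P=0$. This would be a clique larger than
$f+1$. Summing over the edges the reciprocal of the degree of the end in
$X_1$, we obtain
\begin{equation}\label{eq:196}
|X_1|\ge196+4\bigl(|X_2|+R'\bigr).
\end{equation}
In a $40$-completion, Proposition~\ref{prop:id}(c) now gives $R_C\ge165$.
Here $C$ has rank $10$. A simply laced root system of rank at most $10$ not
containing $D_8$ has at most $138$ roots, the number in $E_7+A_3$. Hence $W$
contains $D_8\otimes\Q\cong\Q^8$. By Witt cancellation, a $32$-completion
exists. In it, \eqref{eq:196} and Proposition~\ref{prop:id}(d) give
$346+2R\ge496+4R$. This excludes $v=196$.

\paragraph{The case $v=225$.}
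We first use $e=3$ to obtain a $32$-completion for $e=7/3$.

\begin{lemma}
For $v=225$, the space $S_{7/3}$ embeds in $\Q^{32}$.
\end{lemma}
\begin{proof}
Let $V_0$ be the rational span of the differences of vertices. The mean of
the $x_0$ is orthogonal to $V_0$ and has norm $b/v$. This norm is $6$ modulo
squares for $e=3$, and $14$ modulo squares for $e=7/3$. Both
$E_6\perp\langle6\rangle$ and $A_6\perp\langle14\rangle$ are rationally
isometric to $E_7$. Hence $S_{7/3}\cong S_3$, and it suffices to embed $S_3$.

Take $e=3$ and write $S_3\perp W\cong\Q^{40}$, with $\dim W=9$. Since
$b=m=24$, we have $\sum_x(x_0\cdot z)x_0=24z$ on the span of the $x_0$. Their
$\Z_\ell$-span is therefore self-dual for every prime $\ell\ge5$. So $W$ has
determinant $1,2,3$ or $6$ modulo squares, and trivial Hasse invariant at all
these primes. By Hilbert reciprocity and the Hasse--Minkowski theorem, at
most eight positive definite spaces of dimension nine have these properties.
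They are spanned by
\[
\begin{gathered}
E_8\perp\langle d\rangle\quad(d=2,4,6,12),\qquad D_7\perp A_2,\qquad A_5\perp D_4,\\
D_5\perp A_2\perp A_2,\qquad D_4\perp A_2\perp A_2\perp A_1.
\end{gathered}
\]
Indeed, these lattices are maximal even, since none has a nonzero
discriminant class of even norm. Their determinants are
$2,4,6,12,12,24,36,72$. For the two of determinant $12$, the classes of order
three have norms $4/3$ and $2/3$ modulo $2$. So their genera, and hence their
spaces, are distinct.

Choose $C$ from this list. The last three lattices have $54,52,38$ roots,
while Proposition~\ref{prop:k} requires at least $66$. If $C$ is one of the
first four, Witt cancellation proves the lemma. It remains to exclude
$C=D_7\perp A_2$, for which $R_C=90$.

Put $j(y)=33t(y)\in\Z$. For $y\in X_1$, equation~\eqref{eq:sq} gives
$2F(y)=39-j-24c^2$. Since $12c^2\in\Z$, the number $j$ is odd, and it is
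positive by Proposition~\ref{prop:k}. Give each nonvertex $y\in X_1$ the
charge $j-13$. By Proposition~\ref{prop:id}(a), the total charge is
\[
36(33+R)-20\cdot225=36R'-72.
\]
Redistribute it by two rules.
\begin{itemize}
\item A nonvertex $y\in X_1$ with $j\ge29$ sends $3$ to the root $x-y$ for
each $x$ with $x\cdot y=2$. It sends $3$ to $\chi-x-y\in X_1$ for each $x$ with
$x\cdot y=-1$.
\item A vector $y\in X_1$ with $17\le j\le22$ and exactly one value
$x\cdot y=2$ sends $3$ to $x-y$.
\end{itemize}
Every sender keeps a nonnegative charge, since $F\le5$ in the first rule.

Suppose that $y\in X_1$ has $j\le11$. It has no value $2$, because the values
of the root $x-y$ would sum to $3(33-j)>2m$. If it had no value $-1$, then
$d_P=2j-22\ge0$ would give a clique of size $33$. So it has at least $22-j$
values $-1$, by Lemma~\ref{lem:sign}. For each of them, $\chi-x-y$ is a
nonvertex with $j(\chi-x-y)=42-j$, and it sends $3$ to $y$. Thus $y$ ends with
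positive charge.

Now let $\alpha$ be a nontrivial root with $j(\alpha)\ge0$. If $N$ is
nonempty, then $j(\alpha)=d_P-d_N\le4$. The first rule gives $\pm\alpha$ a
total of $3|P\cup N|\ge132$. If $N$ is empty, then $|P|=3j(\alpha)$ and
$11\le j(\alpha)\le16$. The second rule gives $\alpha$ at least $99$. Each pair
thus receives more than $72$, and the total charge is at least $36R'$. This is
a contradiction.
\end{proof}

Take $(e,D)=(7/3,32)$. For $y\in X_h$, put
$\sigma(y)=\sum_xx_0\cdot y=18h/7-3u(y)$, with $u$ as in~\eqref{eq:F7}. Since
$x\cdot y=x_0\cdot y+3h/7$,
\[
\sum_x(x_0\cdot y)^2=2F(y)+\Bigl(1-\frac{6h}7\Bigr)\sigma(y)
+225\cdot\frac{3h}7\Bigl(1-\frac{3h}7\Bigr).
\]
Let $F_h$ and $\sigma_h$ be the sums of $F$ and $\sigma$ over $X_h$. We have
$\sigma_0=0$. Sum the identities in Proposition~\ref{prop:id}(d) over the
$225$ vectors $z=x_0$, which have norm $18/7$. This gives $\sigma_1=\sigma_2$
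and
\[
14F_0+2F_1+6F_2-2\sigma_1=\frac{41850+2700R}7.
\]
Counting the edges of $\mathcal H$ gives $F_1-675=F_0+F_2$. Vertices have
$u=0$, so eliminating $F_2$ and $\sigma_1$ yields
\[
8F_0+\sum_{\substack{y\in X_1\\y\text{ not a vertex}}}\bigl(8F(y)+6u(y)\bigr)=6408+396R.
\]
The sum has $121+2R$ terms. By~\eqref{eq:F7}, each is an integer at most
$24+10u-4u^2/3<43$. Also $F_0\le24R$, since a root has at most $48$ nonzero
values and $X_0=-X_0$. The left side is therefore at most $5082+276R$. This
excludes $v=225$.

\subsection{The graph exclusions and the conjecture}
\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:conj}]
Sections~\ref{sec:three}--\ref{sec:seven} exclude all eight parameter sets,
which proves Theorem~\ref{thm:main}.

Let a primitive strongly regular graph have least eigenvalue $-3$ and
$\mu\notin\{6,9\}$. If $v>276$, its parameters are among the twelve
in~\cite[Table~1]{KG}. Ten of these are excluded by~\cite[Theorem~1]{LY}
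and~\cite[Theorem~1.1]{LWYC}. The other two are $(288,105,52,30)$ and
$(300,117,60,36)$, excluded by Theorem~\ref{thm:main}. For $190\le v\le276$,
the known necessary conditions leave nine parameter sets~\cite{Brouwer}. They
are the five in Theorem~\ref{thm:conj} and those with $v=196,225,232,261$ in
Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{LWYC26}
\bibitem[A26]{Ak} K. Akiyama, Nonexistence of a strongly regular graph with
parameters $(266,45,0,9)$: a certificate-free Lean proof, arXiv:2609.08319.

\bibitem[BMV05]{BMV} E. Bannai, A. Munemasa, and B. Venkov, The nonexistence
of certain tight spherical designs, \emph{St. Petersburg Math. J.}
\textbf{16} (2005), 609--625.

\bibitem[Bo84]{Bor} R.~E. Borcherds, \emph{The Leech lattice and other
lattices}, Ph.D. thesis, Cambridge, 1984; arXiv:math/9911195.

\bibitem[Br]{Brouwer} A.~E. Brouwer, \emph{Parameters of Strongly Regular
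Graphs}, online tables,
\url{https://aeb.win.tue.nl/graphs/srg/srgtab.html}.

\bibitem[CS90]{CS90} J.~H. Conway and N.~J.~A. Sloane, A new upper bound for
the minimum of an integral lattice of determinant 1, \emph{Bull. Amer. Math.
Soc.} \textbf{23} (1990), 383--387.

\bibitem[CS99]{CS} J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere Packings,
Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem[KG22]{KG} J.~H. Koolen and B. Gebremichel, There does not exist a
strongly regular graph with parameters $(1911,270,105,27)$, \emph{Electron.
J. Combin.} \textbf{29}(2) (2022), P2.3; arXiv:2109.04000.

\bibitem[KYY18]{KYY} J.~H. Koolen, J.~Y. Yang, and Q. Yang, On graphs with
smallest eigenvalue at least $-3$ and their lattices, arXiv:1804.00369.

\bibitem[LWYC26]{LWYC} Z.-Q. Liao, J. Wang, W.-H. Yu, and J. Cai,
Nonexistence of strongly regular graphs via Gegenbauer positivity and SRG
counting, arXiv:2610.20259.

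\bibitem[LY26]{LY} Z.-Q. Liao and W.-H. Yu, Nonexistence of strongly regular
graphs via multipoint spherical semidefinite bounds, arXiv:2609.37901.

\bibitem[OM63]{OM} O.~T. O'Meara, \emph{Introduction to Quadratic Forms},
Springer, 1963.

\bibitem[S73]{Serre} J.-P. Serre, \emph{A Course in Arithmetic}, Springer,
1973.
\end{thebibliography}
\end{document}
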